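\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{ht}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[The highest Lyubeznik number]{On the highest Lyubeznik number and
Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $d$-dimensional Noetherian local ring containing a field. By a
theorem of Lyubeznik and Zhang, $\lambda_{d,d}(A)$ counts the connected
components of a Hochster--Huneke graph. We give a short direct proof, valid in
every characteristic, by using Taylor's formula to compute the endomorphism
ring of a local cohomology module.
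\end{abstract}

\maketitle

\section{Introduction}
Local rings are understood to be commutative and Noetherian. Let $A$ be a
local ring containing a field and write $\hat A=R/I$, where $(R,\m,k)$ is a
complete regular local ring of dimension $n$ containing a field. Lyubeznik
\cite[Sec. 4]{L1} showed that the numbers
$$\lambda_{i,j}(A)=\dim_k\Ext^i_R(k,H^{n-j}_I(R))$$
are finite and independent of the presentation. The subject of this paper is
the highest of them, $\lambda_{d,d}(A)$ with $d=\dim A$. It is described by a
graph due to Hochster and Huneke \cite[3.4]{HH}.

\begin{definition}
For a local ring $B$, the graph $\Gamma_B$ has one vertex for each prime $P$
with $\dim B/P=\dim B$, and an edge between $P\ne P'$ whenever
$\height(P+P')=1$.
\end{definition}

We give a new proof of the following theorem.

\begin{theorem}\label{main}
Let $A$ be a local ring of dimension $d$ containing a field of any
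characteristic, and let $B=\widehat{\hat A^{\rm sh}}$ be obtained from $A$ by
completing, strictly Henselizing and completing again. Then $\Gamma_B$ has
exactly $\lambda_{d,d}(A)$ connected components.
\end{theorem}

Kawasaki \cite{Ka1} and Walther \cite{Wa} settled the case $d\le 2$. In
characteristic $p>0$ the theorem is the main result of Lyubeznik's paper
\cite{L3}. The proof there uses $F$-modules to pass to an $S_2$-ification, and
then a result of Kawasaki \cite{Ka2} that rests on the second vanishing
theorem for local cohomology. Zhang \cite{Z} gave a proof in all
characteristics by induction on $d$. It starts from the case $d\le2$, which
again rests on the second vanishing theorem, and its inductive step uses the
Hartshorne--Lichtenbaum theorem and a connectedness theorem of \cite{HH} for
hypersurface sections.

The proof below needs none of these results and no induction. Beyond textbook
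material it quotes only the basic injectivity and finiteness theorem for local
cohomology, stated in (3.4), which both earlier proofs also use. We may take
$R=k[[x_1,\dots,x_n]]$ with $k$ separably closed. The ring
$S=\End_R(H^{n-d}_I(R))$ is then a free $R$-module of rank $\lambda_{d,d}(A)$.
The elements of $S$ that are algebraic over $k$ correspond to the $k$-valued
functions on the set of components of $\Gamma_B$. Taylor's formula shows that
these elements generate $S$, and the theorem follows by comparing ranks.

The closest earlier work is that of Schenzel. He proved that $S$ is
commutative and free of the stated rank \cite[1.1, 4.2]{S1}, and that
$H^{n-d}_I(R)$ is indecomposable exactly when the graph is connected
\cite[1.1]{S2}. Our Proposition \ref{free} is his, with essentially his proof.
Proposition \ref{constants} is a variant of his indecomposability theorem, with
a more elementary proof. To see that $S=R$ when the graph is connected,
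Schenzel invokes Theorem \ref{main} \cite[1.1(e), 4.6]{S1}. Our main point is
that Proposition \ref{taylor} allows this deduction to be reversed. The
ingredients of that proposition are known from other settings. Differential
operators act on local cohomology as in \cite{L1, L2}, and Taylor's formula is
the classical way to produce horizontal sections of a connection
\cite[8.9]{Kz}. Ogus \cite{O} used connections in a similar spirit to study
local cohomology in characteristic zero.

Section 2 contains the reduction to a power series ring, and Section 3 lists
the facts we quote. The proof of Theorem \ref{main} occupies Section 4.

\section{Reduction to a power series ring}
The following routine reduction is also made in \cite[2.3]{L3}.

\begin{proposition}\label{reduction}
Let $A$, $B$ and $d$ be as in Theorem \ref{main}. Then $B=R/I$, where
$R=k[[x_1,\dots,x_n]]$, the field $k$ is separably closed, $\height I=n-d$,
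and $\lambda_{d,d}(A)=\dim_k\Ext^d_R(k,H^{n-d}_I(R))$.
\end{proposition}

\emph{Proof.} Write $\hat A=R_0/I_0$, with $(R_0,\m_0,k_0)$ a complete regular
local ring of dimension $n$ containing a field. Put
$R=\widehat{R_0^{\rm sh}}$ and $I=I_0R$. Strict Henselization and completion
commute with quotients, so $B=R/I$. The ring $R$ is flat over $R_0$, its
maximal ideal is $\m_0R$, and its residue field $k$ is separably closed. Hence
$R$ is regular of dimension $n$ and $\height I=\height I_0=n-d$. By Cohen's
theorem $R=k[[x_1,\dots,x_n]]$. Finally $R\otimes_{R_0}k_0=k$, and flat base
change gives
$$\Ext^d_R(k,H^{n-d}_I(R))\cong
k\otimes_{k_0}\Ext^d_{R_0}(k_0,H^{n-d}_{I_0}(R_0)).\qed$$

\medskip

From now on $R$, $k$ and $I$ are as in Proposition \ref{reduction}, and $\m$
is the maximal ideal of $R$. We set
$$c=n-d,\qquad H=H^c_I(R),\qquad S=\End_R(H),\qquad
\lambda=\lambda_{d,d}(A).$$
Let $V$ and $W$ be the sets of primes of $R$ that contain $I$ and have height
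$c$ and $c+1$ respectively. We identify $V$ with the set of vertices of
$\Gamma_B$. If a prime $Q$ contains a member of $V$, then
$\height(Q/I)=\height Q-c$ because $R$ is a catenary domain. So two distinct
vertices are adjacent if and only if some $Q\in W$ contains both.

\section{Injective modules and local duality}
The facts in (3.1)--(3.3) are standard; see \cite[Sec. 18]{M} and
\cite[3.5.8]{BH}.

\subsection{Injective hulls.} For a prime $P$ of $R$ let $E(P)$ be the
injective hull of $R/P$, and put $E=E(\m)$. Any two nonzero submodules of
$E(P)$ have nonzero intersection, and the annihilator of $P$ in $E(P)$ is the
fraction field $\kappa(P)$ of $R/P$. We have $\End_R(E(P))=\widehat{R_P}$.
This is a regular local ring, so it is a domain, and it contains $R$. If $Q$
is a prime containing $P$, then $E(P)_Q=E(P)$. For any other prime $Q$, both
$E(P)_Q$ and $\Hom_R(E(P),E(Q))$ vanish.

\subsection{The injective resolution of $R$.} The minimal injective resolution
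$J^\bullet$ of $R$ has $J^i=\bigoplus_{\height P=i}E(P)$. Its $I$-torsion
subcomplex $H^0_I(J^\bullet)$ consists of the summands with $P\supset I$, so
it vanishes in degrees below $c$. This gives an exact sequence
\begin{equation}\label{seq}
0\to H\to\bigoplus_{P\in V}E(P)\stackrel{\partial}{\longrightarrow}
\bigoplus_{Q\in W}E(Q).
\end{equation}
If $N$ is an $I$-torsion module, then
$\Hom_R(N,J^\bullet)=\Hom_R(N,H^0_I(J^\bullet))$, and therefore, naturally in
$N$,
\begin{equation}\label{ext}
\Hom_R(N,H)\cong\Ext^c_R(N,R).
\end{equation}

\subsection{Local duality.} For finitely generated $R$-modules $N$ there is a
natural isomorphism $\Ext^c_R(N,R)\cong\Hom_R(H^d_\m(N),E)$.

\subsection{Injectivity and finiteness.} For every $i$, the module
$H^i_\m(H)$ is injective, and its socle is isomorphic to the
finite-dimensional vector space $\Ext^i_R(k,H)$. This is
\cite[1.4, 3.6]{L1}; in characteristic $p>0$ it goes back to Huneke and Sharp
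\cite{HS}. Since $H^d_\m(H)$ is $\m$-torsion, it follows that
$H^d_\m(H)\cong E^\lambda$.

\section{Proof of Theorem \ref{main}}
We find the rank of $S$ (Proposition \ref{free}), determine the elements of
$S$ that are algebraic over $k$ (Proposition \ref{constants}), and show that
they generate $S$ modulo $\m$ (Proposition \ref{taylor}).

\begin{proposition}\label{free}
The $R$-module $S$ is free of rank $\lambda$.
\end{proposition}

\emph{Proof.} Let $N$ run through the finitely generated submodules of $H$.
Local cohomology commutes with direct limits, so \eqref{ext} and (3.3) give
$$S=\varprojlim\Hom_R(N,H)\cong\varprojlim\Hom_R(H^d_\m(N),E)
=\Hom_R(H^d_\m(H),E).$$
By (3.4) the last module is $\Hom_R(E^\lambda,E)=R^\lambda$.\qed

\medskip

Localizing \eqref{seq} at $P\in V$ gives $H_P=E(P)$, and the localization map
$H\to H_P$ is the projection onto the summand $E(P)$. So each $s\in S$ induces
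elements $s_P\in\End_R(E(P))=\widehat{R_P}$, and $s$ acts on $H$ by
$(y_P)\mapsto(s_Py_P)$. This identifies $S$ with a ring of tuples:
$$S=\Big\{(s_P)\in\prod_{P\in V}\widehat{R_P}\ :\
(s_Py_P)\in H\text{ for all }(y_P)\in H\Big\}.$$
In particular $S$ is commutative and contains $R$.

The next lemma is the only step in which we distinguish between
characteristics.

\begin{lemma}\label{closed}
Every element of $\widehat{R_P}$ that is algebraic over $k$ lies in $k$.
\end{lemma}

\emph{Proof.} The algebraic elements of the domain $\widehat{R_P}$ form a
field, which is purely inseparable over the separably closed field $k$. If it
is larger than $k$, then $k$ has characteristic $p>0$ and some
$a\in k\setminus k^p$ has a $p$-th root $b\in\widehat{R_P}$. As $a$ is part of
a $p$-basis of $k$, there is a derivation $\delta:k\to k$ with $\delta(a)=1$.
Extend $\delta$ to $R$ coefficientwise, then to $R_P$ by the quotient rule,
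and then to $\widehat{R_P}$ by continuity. We get $1=\delta(b^p)=0$, a
contradiction.\qed

\begin{proposition}\label{constants}
The elements of $S$ that are algebraic over $k$ are exactly the tuples
$(a_P)\in k^V$ that are constant on each connected component of $\Gamma_B$.
\end{proposition}

\emph{Proof.} By Lemma \ref{closed}, the algebraic elements of
$\prod_{P\in V}\widehat{R_P}$ are those of $k^V$. We must show that
$(a_P)\in k^V$ preserves $H$ if and only if $a_P=a_{P'}$ whenever $P$ and $P'$
lie in a common $Q\in W$.

For $Q\in W$ let $\partial_Q$ be the $E(Q)$-component of $\partial$. By (3.1)
it involves only the summands $E(P)$ with $P\subset Q$. If $a_P$ has the same
value for all these $P$, then applying $(a_P)$ to an element $y$ multiplies
$\partial_Q(y)$ by that value. If this holds for every $Q$, then $(a_P)$
preserves $H=\ker\partial$.

Conversely, assume that $(a_P)$ preserves $H$, and fix $Q\in W$. Then $(a_P)$
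also preserves $H_Q$, and localizing \eqref{seq} gives
$$H_Q=\ker\Big(\partial_Q:\bigoplus_{P\in V,\ P\subset Q}E(P)\to E(Q)\Big).$$
The map $\partial_Q$ is nonzero on each of these summands. Indeed, by
\eqref{ext} the annihilator of $P$ in $H_Q$ is $\Ext^c_R(R/P,R)_Q$, a finitely
generated $R_Q$-module. If $E(P)\subset H_Q$, this annihilator contains
$\kappa(P)$. But $Q\kappa(P)=\kappa(P)$, so $\kappa(P)$ is not finitely
generated over $R_Q$ by Nakayama's lemma.

Now let $P$ and $P'$ be distinct vertices contained in $Q$. The nonzero
submodules $\partial_Q(E(P))$ and $\partial_Q(E(P'))$ of $E(Q)$ have nonzero
intersection, so $\partial_Q(y)=\partial_Q(y')\ne0$ for some $y\in E(P)$ and
$y'\in E(P')$. Then $y-y'\in H_Q$, and hence $a_Py-a_{P'}y'\in H_Q$. This says
that $(a_P-a_{P'})\partial_Q(y)=0$, so $a_P=a_{P'}$.\qed

\medskip

The key step imitates the passage from a power series $f(x)$ to its constant
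term, which consists in forming $f(x+z)$ and setting $z=-x$.

\begin{proposition}\label{taylor}
Every element of $S$ is congruent modulo $\m S$ to an element that is
algebraic over $k$.
\end{proposition}

\emph{Proof.} Let $z=(z_1,\dots,z_n)$ be new variables, and let $\sigma$ be
the automorphism $f(x,z)\mapsto f(x+z,z)$ of $R[[z]]$. For $g\in R$ the series
$\sigma(g)$ has constant term $g$, so it is a unit in $R_g[[z]]$. Hence
$\sigma|_R$ extends uniquely to a ring homomorphism
$$R_g\to R_g[[z]],\qquad h\mapsto\sum_{\alpha\in\mathbb N^n}
D_\alpha(h)z^\alpha.$$
The maps $D_\alpha$ are $k$-linear and $D_0$ is the identity. By uniqueness
they commute with the localization maps $R_g\to R_{gg'}$. So they act on the
\v Cech complex on a set of generators of $I$, and hence on $H$. The rule
$$D_\alpha(fh)=\sum_{\beta+\gamma=\alpha}D_\beta(f)D_\gamma(h)
\qquad(f\in R)$$
holds for $h\in R_g$, and therefore for $h\in H$.

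We work in the noncommutative ring $\End_k(H)[[z]]$, in which the $z_i$ are
central. It contains $R[[z]]$, and the centralizer of $R[[z]]$ is $S[[z]]$.
The element $u=\sum_\alpha D_\alpha z^\alpha$ has constant term $1$, so it is
a unit. The rule above says that $ufu^{-1}=\sigma(f)$ for $f\in R$, and the
same follows termwise for $f\in R[[z]]$. Thus conjugation by $u$ maps $R[[z]]$
onto itself, and so it preserves the centralizer $S[[z]]$.

The ring $S$ is commutative, and it is $\m$-adically complete by Proposition
\ref{free}. So we may substitute $z=-x$ in $S[[z]]$ and obtain a $k$-algebra
homomorphism
$$\pi:S\to S,\qquad \pi(s)=(usu^{-1})\big|_{z=-x}.$$
The constant term of $usu^{-1}$ is $s$, so $\pi(s)\equiv s$ modulo $\m S$.
Moreover $ux_iu^{-1}=x_i+z_i$, so $\pi(x_i)=0$. Hence $\pi$ factors through
the finite-dimensional $k$-algebra $S/\m S$, and $\pi(s)$ is algebraic over
$k$.\qed

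\medskip

\emph{Proof of Theorem \ref{main}.} Let $e_1,\dots,e_r\in k^V$ be the
characteristic functions of the connected components of $\Gamma_B$. By
Propositions \ref{constants} and \ref{taylor} they belong to $S$, and
$S=ke_1+\dots+ke_r+\m S$. Since $S$ is a finitely generated $R$-module,
Nakayama's lemma shows that $e_1,\dots,e_r$ generate it. They are linearly
independent over $R$, because their supports in $V$ are disjoint and nonempty
and $R\subset\widehat{R_P}$ for every $P$. So $S$ is free of rank $r$, and
Proposition \ref{free} gives $\lambda_{d,d}(A)=r$.\qed

\end{document}
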